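\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\G}{\mathcal{G}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title{Groups, Power Series, and Laws}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A recurring theme in the study of groups of diffeomorphisms is to decide which properties of linear groups they retain. For a group that is not virtually solvable, there are two basic tests:

\medskip

\noindent {\em -- Free subgroups:} Does it contain a copy of $F_2$?

\medskip

\noindent {\em -- Laws:} Is it at least true that no nonempty reduced word takes the value $id$ on all tuples of its elements? (A word that does so is called a {\em law} of the group.)

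\medskip

Linear groups in characteristic zero pass both tests, by Tits' theorem \cite{tits}. Groups of smooth diffeomorphisms of the interval may fail the first one, as Thompson's group $F$ shows \cite{BS,GS}. The second test was singled out by Navas.

\medskip

\noindent{\bf Question \cite{navas}.} Is a group of increasing homeomorphisms of the line virtually solvable as soon as it has a law?

\medskip

Navas expects counterexamples in this generality, but he proves that there are none among groups of real-analytic diffeomorphisms of $[0,1]$. His proof is dynamical. It shows that a non-metabelian group has elements with arbitrarily many fixed points, and feeds these into a finite ping-pong argument. On the way it uses the theorems of H\"older and Solodov, the structure of solvable analytic groups, local flows in the closure of the group, and a classification of actions on the line. Akhmedov \cite{akhmedov} later treated the larger class of groups of $C^1$ diffeomorphisms whose nontrivial elements have finitely many fixed points, obtaining infinite girth as well. His proof also ends with ping-pong, prepared by transitivity properties and an extension of H\"older's theorem.

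We give a short proof of Navas' theorem that uses no dynamics and quotes no result from the literature. Its tools are Taylor's formula and the Vandermonde determinant.

\section{Some results}

\noindent{\bf (a) The analytic and the formal statements.} The following is Theorem A of \cite{navas}, with the sharper conclusion that is reached in its proof there.

\medskip

\noindent{\bf Theorem A.} {\em If a subgroup of $\mathrm{Diff}^{\omega}_+([0,1])$ has a law, then it is metabelian, and in particular solvable.}

\medskip

One cannot do better: the affine group, acting on the projective line cut open at infinity, is a non-Abelian example. Analyticity will serve only to ensure that a diffeomorphism is determined by its Taylor series at $0$. What we really prove is the next statement.

\medskip

\noindent{\bf Theorem A$'$.} {\em Let $K$ be a field of characteristic zero, and let $\Gamma$ be a group, under composition, of series $\lambda x+\cdots\in K[[x]]$ with $\lambda\neq0$. If $\Gamma$ has a law, then it is metabelian.}

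\medskip

\noindent{\bf (b) The method and its sources.} Take a shortest relation among some elements of the group, and multiply one of them by an element $h$ having very high contact with the identity. The value of the relation becomes a product of conjugates of $h^{\pm1}$ by distinct elements. We compute the leading coefficient of this product and find that it is not zero. So the relation is destroyed, while no new short relation appears.

Working with Taylor series is suggested in \cite[Remark 2.1]{navas}, which points to a nontrivial argument with Zariski closures of the groups of jets and omits the details. No closures or algebraic groups are needed here. The scheme of keeping the partial products of a word distinct and then modifying one letter comes from Ab\'ert \cite{abert}; a related induction for wreath products is in \cite[Lemma 2.1]{akhmedov-PL}. Ab\'ert's criterion itself does not apply to the action of a countable analytic group on the interval, since most points have trivial stabilizer. Identity (\ref{fox}) below is the basic computation of Fox's calculus \cite{fox}, and the commutator formula (\ref{bracket}) is classical (see \cite{jennings}).

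Generic elements of the {\em full} group of germs or series are known to satisfy no relation; see for instance \cite{MRR}, and \cite{szegedy} for finite fields. There the perturbations can be chosen at will. In our problem $h$ must be found in the given subgroup, and we have no control on its coefficients. Lemma \ref{key} removes this difficulty by showing that {\em every} $h\neq id$ with high enough contact works.

\section{Groups of Power Series Satisfying Laws}

Fix a field $K$ of characteristic zero. Let $\G$ be the group of series $x+O(x^2)$ in $K[[x]]$, where $fg$ stands for $f\circ g$, and $O(x^n)$ for a series divisible by $x^n$. For $h\neq id$ in $\G$, we write $\ord(h)=n$ if
$$h=x+\alpha x^n+O(x^{n+1}),\qquad \alpha\neq0,$$
and we set $\ord(id)=\infty$. Truncation modulo $x^n$ is compatible with composition. Hence $\G_n:=\{h:\ord(h)\geq n\}$ is a normal subgroup, and $g^{-1}f\in\G_n$ if and only if $f=g+O(x^n)$.

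\subsection{A lemma on products of conjugates}

\begin{lem}\label{key}
{\em Let $v_1,\ldots,v_m$ be distinct elements of $\G$, with $m\geq1$, and let $\varepsilon_1,\ldots,\varepsilon_m\in\{\pm1\}$. Then for every $h\neq id$ in $\G$ with $\ord(h)$ large enough,}
$$(v_1^{-1}h^{\varepsilon_1}v_1)\cdots(v_m^{-1}h^{\varepsilon_m}v_m)\neq id.$$
\end{lem}

\noindent{\bf Proof.} Write $h=x+Y$, where $Y=\alpha x^n+O(x^{n+1})$ and $\alpha\neq0$. If $Z_1,Z_2$ are $O(x^n)$ and $v\in\G$, Taylor's formula gives
\begin{align*}
(x+Z_1)\circ(x+Z_2)&=x+Z_1+Z_2+O(x^{2n-1}),\\
v^{-1}\circ(x+Z_1)\circ v&=x+Z_1(v)/v'+O(x^{2n}).
\end{align*}
The first formula also yields $h^{-1}=x-Y+O(x^{2n-1})$. Thus the product in the statement equals
$$x+S+O(x^{2n-1}),\qquad\mbox{where}\quad S:=\sum_{i=1}^m\varepsilon_i\,\frac{Y(v_i)}{v_i'}.$$
Write $v_i=x+xu_i$, so that the $u_i$ are distinct and $u_i=O(x)$. Expanding $Y(x+xu_i)$, we get
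$$S=\sum_{k\geq0}b_k\,\frac{x^kY^{(k)}}{k!},\qquad\mbox{where}\quad b_k:=\sum_{i=1}^m\frac{\varepsilon_i}{v_i'}\,u_i^k=O(x^k).$$

The series $b_k$ do not depend on $h$. They are not all zero, because the Vandermonde matrix $(u_i^k)_{1\leq i\leq m,\,0\leq k<m}$ is invertible over the field $K((x))$. Let $x^d$ be the lowest power of $x$ that occurs in any of them, and let $\beta_k$ be the coefficient of $x^d$ in $b_k$. Then $\beta_k=0$ for $k>d$, and
$$P(t):=\sum_{k=0}^d\beta_k\binom{t}{k}$$
is a nonzero polynomial independent of $h$. Since $x^kY^{(k)}/k!=\alpha\binom nk x^n+O(x^{n+1})$ for all $k$, we obtain
$$S=\alpha P(n)\,x^{n+d}+O(x^{n+d+1}).$$
For large $n$ we have $P(n)\neq0$ and $n+d<2n-1$. The product then has order exactly $n+d$, so it is not the identity. $\hfill\square$

\begin{ex}
For $h^{-1}(v^{-1}hv)$ with $v=x+\gamma x^p+\cdots$ and $\gamma\neq0$, one finds $d=p-1$ and $P(t)=\gamma(t-p)$. In general, $P$ plays the role of the indicial polynomial of a linear differential equation.
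\end{ex}

\subsection{A proof of Theorem A}

By a {\em relation} of a tuple $(f_1,\ldots,f_r)$ we mean a nonempty reduced word $W$ in the letters $a_1^{\pm1},\ldots,a_r^{\pm1}$ such that $W(f_1,\ldots,f_r)=id$. Both theorems will follow from this proposition.

\begin{prop}\label{main}
{\em Let $G$ be a non-Abelian subgroup of $\G$. For all $r,L\geq1$, some tuple in $G^r$ has no relation of length at most $L$. In particular, $G$ has no law.}
\end{prop}

To apply Lemma \ref{key} inside $G$, we need a standard observation.

\begin{lem}\label{deep}
{\em A non-Abelian subgroup $G$ of $\G$ contains elements $h\neq id$ with $\ord(h)$ arbitrarily large.}
\end{lem}

\noindent{\bf Proof.} Let $f=x+\gamma x^p+\cdots$ and $h=x+\alpha x^q+\cdots$ have orders $p$ and $q$. Taylor's formula gives
\begin{equation}\label{bracket}
f\circ h-h\circ f=(p-q)\,\alpha\gamma\,x^{p+q-1}+O(x^{p+q}).
\end{equation}
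Suppose that some $h\in G\setminus\{id\}$ has the largest possible order $q$, and let $f\in G\setminus\{id\}$. By (\ref{bracket}), the commutator $(hf)^{-1}fh$ has order greater than $q$, so it is trivial. By (\ref{bracket}) again, $p=q$. Thus elements of largest order are central, and every nontrivial element has largest order. This makes $G$ Abelian, contrary to the hypothesis. $\hfill\square$

\bigskip

\noindent{\bf Proof of Proposition \ref{main}.} Choose $(f_1,\ldots,f_r)\in G^r$ with as few relations of length at most $L$ as possible. Suppose that it has one, and let $W=s_\ell\cdots s_1$ be a shortest one, the $s_i$ being letters. After permuting the $f_j$ and inverting one of them if needed, we may assume that $s_\ell=a_1$. Let $w_i\in G$ be the value of $s_i\cdots s_1$, so that $w_0=w_\ell=id$. Since $W$ is shortest, $w_0,\ldots,w_{\ell-1}$ are distinct.

Replace $f_1$ by $f_1h$, with $h\in G$. The value of the letter $s_i$ becomes $w_ic_iw_{i-1}^{-1}$, where
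$$c_i:=\begin{cases}
w_{i-1}^{-1}\,h\,w_{i-1}&\mbox{if }s_i=a_1,\\
w_i^{-1}\,h^{-1}\,w_i&\mbox{if }s_i=a_1^{-1},\\
id&\mbox{otherwise.}
\end{cases}$$
The product telescopes:
\begin{equation}\label{fox}
W(f_1h,f_2,\ldots,f_r)=c_\ell\cdots c_1.
\end{equation}
As $s_\ell=a_1$, at least one conjugate of $h^{\pm1}$ occurs here, and all the conjugating elements are among $w_0,\ldots,w_{\ell-1}$. No $w_j$ is used twice, for this would require $s_{j+1}s_j=a_1a_1^{-1}$. By Lemma \ref{key}, $W$ is not a relation of the new tuple if $h\neq id$ and $n:=\ord(h)$ is large.

On the other hand, the finitely many nontrivial values taken on the old tuple by words of length at most $L$ all lie outside $\G_n$ when $n$ is large. The two tuples agree modulo the normal subgroup $\G_n$, so these words remain nontrivial on the new tuple.

Lemma \ref{deep} supplies $h\neq id$ in $G$ with $n$ large enough for both purposes. The new tuple then has fewer relations of length at most $L$ than the old one, which contradicts our choice. $\hfill\square$

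\bigskip

\noindent{\bf Proof of Theorems A$'$ and A.} Let $\Gamma$ be as in Theorem A$'$. The linear coefficient is a homomorphism from $\Gamma$ to $K^*$, so $[\Gamma,\Gamma]\subset\G$. This subgroup inherits the law of $\Gamma$, hence it is Abelian by Proposition \ref{main}.

Every element of $\mathrm{Diff}^{\omega}_+([0,1])$ fixes $0$. Taking Taylor series at this point is a homomorphism, and it is injective by analytic continuation. Theorem A is therefore a consequence of Theorem A$'$ with $K=\mathbb{R}$. $\hfill\square$

\begin{rem}
Theorem A$'$ also covers groups of real-analytic or holomorphic germs in one variable with a common fixed point. For a subgroup of $\mathrm{Diff}^{\infty}_+([0,1])$ with a law, it shows that the second derived subgroup is infinitely tangent to the identity at $0$. It gives no information on flat diffeomorphisms, so it does not replace the $C^1$ result of \cite{akhmedov}. Nor does Proposition \ref{main} produce a free subgroup, since the tuple depends on $L$.
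\end{rem}

\begin{footnotesize}
\begin{thebibliography}{99}

\bibitem{abert} {\sc M.~Ab\'ert.} Group laws and free subgroups in topological groups. {\em Bull. London Math. Soc.} {\bf 37} (2005), 525--534.

\bibitem{akhmedov} {\sc A.~Akhmedov.} On groups of diffeomorphisms of the interval with finitely many fixed points. arXiv:1503.03852.

\bibitem{akhmedov-PL} {\sc A.~Akhmedov.} Girth alternative for subgroups of $PL_o(I)$. arXiv:1105.4908.

\bibitem{BS} {\sc M.~Brin and C.~Squier.} Groups of piecewise linear homeomorphisms of the real line. {\em Invent. Math.} {\bf 79} (1985), 485--498.

\bibitem{fox} {\sc R.~H.~Fox.} Free differential calculus, I. {\em Ann. of Math.} {\bf 57} (1953), 547--560.

\bibitem{GS} {\sc \'E.~Ghys and V.~Sergiescu.} Sur un groupe remarquable de diff\'eomorphismes du cercle. {\em Comment. Math. Helv.} {\bf 62} (1987), 185--239.

\bibitem{jennings} {\sc S.~A.~Jennings.} Substitution groups of formal power series. {\em Canad. J. Math.} {\bf 6} (1954), 325--340.

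\bibitem{MRR} {\sc J.-F.~Mattei, J.~C.~Rebelo, and H.~Reis.} Generic pseudogroups on $(\mathbb{C},0)$ and the topology of leaves. arXiv:1111.2364.

\bibitem{navas} {\sc A.~Navas.} Groups, orders, and laws. {\em Groups Geom. Dyn.} {\bf 8} (2014), 863--882. arXiv:1405.0912.

\bibitem{szegedy} {\sc B.~Szegedy.} Almost all finitely generated subgroups of the Nottingham group are free. {\em Bull. London Math. Soc.} {\bf 37} (2005), 75--79.

\bibitem{tits} {\sc J.~Tits.} Free subgroups in linear groups. {\em J. Algebra} {\bf 20} (1972), 250--270.

\end{thebibliography}
\end{footnotesize}

\end{document}
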